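\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{parskip}
\usepackage[margin=3.5cm]{geometry}

\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{point}[definition]{}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
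\section*{A regular value theorem for underdetermined nonlinear differential operators}
\end{center}
\vspace{0.5cm}
\begin{abstract}
\noindent
By the Nash--Moser theorem, a nonlinear differential operator on a compact manifold is locally surjective if its linearizations have a smooth and tame family of right inverses. We show that every underdetermined operator with this property is a submersion. Its spaces of smooth solutions are therefore split Fr\'echet submanifolds. No condition on the symbol is needed. For determined operators, the conclusion can fail.
\end{abstract}

\section{Introduction and statement of results}

The regular value theorem is the usual way to turn the solution set of an equation into a manifold. It is classical for Banach spaces. Gl\"ockner \cite[Theorems A and D]{Gl} extended it to maps from locally convex manifolds to Banach manifolds, and Freyn \cite{Freyn} treated tame Fr\'echet domains with Banach targets. These results do not apply to differential operators between spaces of smooth sections, whose targets are not normable. For such an operator $P$, the usual hypothesis is that the derivatives $DP(u)$ have a tame family of right inverses. The Nash--Moser theorem then gives local right inverses of $P$ (see \cite[Theorem III.1.1.3]{Ham}, and compare \cite[2.3.2]{Gromov}), but no charts for its level sets.

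To obtain charts from the inverse function theorem, one has to complete $P$ to a map whose derivative is \emph{bijective} at all points of an open set. Hamilton's treatment of volume-preserving diffeomorphisms is an example \cite[III.2.5]{Ham}. The general form of this method is the normal form theorem of Diez and Rudolph \cite[Theorem 3.11]{DR}, which assumes ``uniform tame regularity''. Since invertibility is not an open condition in Fr\'echet spaces, right inverses do not furnish such a completion. To our knowledge, it has remained open whether right inverses alone make the solution spaces manifolds, even for Gromov's infinitesimally invertible operators. This article shows that they do for every underdetermined differential operator, and that they need not for a determined one.

\begin{definition}\label{def}
Let $E$ and $F$ be graded Fr\'echet spaces, $U\subseteq E$ be open and $P\colon U\to F$ be smooth. Let $s$ be the space of rapidly decreasing real sequences.
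\begin{itemize}
\item[(a)] We say that $P$ is of \emph{Nash--Moser type} if $P$ is tame (see \ref{tame}) and there is a smooth and tame map $U\times F\to E$, $(x,h)\mapsto V(x)h$, linear in $h$, such that $DP(x)V(x)h=h$ for all $x$ and $h$.
\item[(b)] We call $P$ a \emph{submersion with fibre $s$} if every point of $U$ has an open neighbourhood $U_0$ and a smooth map $\varphi\colon U_0\to s$ such that $(P,\varphi)\colon U_0\to F\times s$ is a $C^\infty$-diffeomorphism onto an open set.
\end{itemize}
\end{definition}

Condition (a) is slightly weaker than the hypothesis of \cite[Theorem III.1.1.3]{Ham}, as the derivatives of $P$ and $V$ need not be tame. Our main result reads as follows.

\begin{theorem}\label{main}
Let $M$ be a compact manifold of dimension $d\geq1$, possibly with boundary or corners, and let $\cV$, $\cW$ be vector bundles over $M$ with
\[\operatorname{rank}\cV>\operatorname{rank}\cW.\]
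Let $\cD\colon U\to\Gamma(\cW)$ be a nonlinear differential operator on an open set $U\subseteq\Gamma(\cV)$. If $\cD$ is of Nash--Moser type, then $\cD$ is a submersion with fibre $s$. In particular, each level set of $\cD$ is a split submanifold of $\Gamma(\cV)$, with tangent space $\ker D\cD(u)\cong s$ at $u$.

The same holds with $P=(\cD,B)$ in place of $\cD$, if $B$ is a smooth map from $U$ to a graded Fr\'echet space and $DB(u)v=0$ for all $u\in U$ and all $v$ supported in a fixed non-empty open subset of $M$.
\end{theorem}

The map $B$ allows for initial and boundary conditions. As the assertion is local in $U$, it carries over to sections of fibre bundles.

Gromov calls $\cD$ \emph{infinitesimally invertible} over the solution set $U$ of an open differential relation if a right inverse $V(u)h$ can be chosen as a differential operator in $(u,h)$ (see \cite[2.3.1]{Gromov}). Differential operators are smooth and tame, so we obtain:

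\begin{corollary}
An underdetermined differential operator on a compact manifold is a submersion on every set over which it is infinitesimally invertible. Its level sets there are split Fr\'echet submanifolds.
\end{corollary}

Many classes of examples are given in \cite[2.3.8]{Gromov}. For instance, the isometric immersions of a compact Riemannian manifold into $\R^p$ form a manifold near each immersion around which the metric-inducing operator is infinitesimally invertible, provided that $p>d(d+1)/2$. This includes free immersions, which are also accessible to G\"unther's elliptic method \cite{Guenther}, and the non-free immersions of \cite{DeLeo}.

We deduce Theorem \ref{main} from an abstract result. It asks for a completion of $P$ whose derivative is merely right invertible. The gradings $s_\beta$ of $s$ and the spaces of polynomial type are defined in \ref{seq}. The latter include all spaces $\Gamma(\cV)$.

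\begin{theorem}\label{abstract}
Let $E$ be of polynomial type, $F$ be a graded Fr\'echet space, $U\subseteq E$ be open and $\beta>0$. If $(P,Q)\colon U\to F\times s_\beta$ is of Nash--Moser type, then $P$ is a submersion with fibre $s$.
\end{theorem}

Taking for $Q$ the projection $U\times s\to s$, we see that $P^{-1}(w)\times s$ is a manifold for \emph{every} map $P$ of Nash--Moser type on $U$ and every $w\in F$. The topological model for this statement is Toru\'nczyk's theorem that absolute retracts are factors of normed spaces \cite{Tor}, and we borrow from that theory the idea of storing a point of a retract in infinitely many auxiliary coordinates. For underdetermined operators, such coordinates are already present:

\begin{proposition}\label{Q}
Let $P=(\cD,B)$ be of Nash--Moser type, with $\cD$ and $B$ as in Theorem~\ref{main}, and let $u_0\in U$. Then there is a tame linear map $Q\colon\Gamma(\cV)\to s_4$ such that $(P,Q)$ is of Nash--Moser type on a neighbourhood of $u_0$.
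\end{proposition}

Two examples mark the limits of these results. The first exhibits a jump of dimension of the kind known from the retracts of Hofer, Wysocki and Zehnder \cite{HWZ}.

\begin{proposition}\label{sharp}
\begin{itemize}
\item[(a)] The determined operator $\cD(f,v)=(f',\,v-f^2v')$ is of Nash--Moser type on an open $0$-neighbourhood in $C^\infty([0,1],\R^2)$, and its zero set there is not a submanifold.
\item[(b)] In Theorem \ref{abstract}, the diffeomorphism $(P,\varphi)$ and its inverse cannot always be chosen smooth tame in Hamilton's sense, even if $P$, $Q$ and $V$ are.
\end{itemize}
\end{proposition}

By (a), neither the strict inequality in Theorem \ref{main} nor the map $Q$ in Theorem \ref{abstract} can be dispensed with. By (b), Theorem \ref{abstract} applies to maps which have no tame normal form. We do not decide whether the charts in Theorem \ref{main} can always be chosen tame.

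\section{Preliminaries and basic facts}

We write $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$. The letters $C$ and $C_n$ denote constants which may change from line to line.

\begin{point}\label{smooth}
A map $f$ between open subsets of Fr\'echet spaces is \emph{smooth} if it is continuous and all iterated directional derivatives $D^mf(x)(v_1,\ldots,v_m)$ exist and are jointly continuous. We use two known facts.
\begin{itemize}
\item[(a)] A map $f$ is smooth if and only if it takes smooth curves to smooth curves (see \cite[Theorems 4.11 and 12.8]{KM}).
\item[(b)] If $(x,v)\mapsto L(x)v$ is a smooth family of invertible linear maps and $(x,h)\mapsto L(x)^{-1}h$ is continuous, then the latter map is smooth (see \cite[Theorem I.5.3.1]{Ham}).
\end{itemize}
\end{point}

\subsubsection*{Tame maps}

\begin{point}\label{tame}
A \emph{graded} Fr\'echet space carries seminorms $\|\cdot\|_0\leq\|\cdot\|_1\leq\cdots$ which define its topology. On a product, we add the seminorms of the factors. A continuous map $f$ is \emph{tame} if each point of its domain has a neighbourhood on which
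\[\|f(x)\|_n\leq C_n(1+\|x\|_{n+b})\quad\text{for all }n\in\N_0,\]
with some $b\in\N_0$. Compositions of tame maps are tame. Hamilton calls $f$ \emph{smooth tame} if $f$ is smooth and $f$ and all $D^mf$ are tame. If $(x,h)\mapsto V(x)h$ is tame and linear in $h$, then rescaling $h$ shows that, for $x$ near a given point and a suitable $b$,
\begin{equation}\label{lintame}
\|V(x)h\|_n\leq C_n\big(\|h\|_{n+b}+\|x\|_{n+b}\|h\|_b\big)\quad\text{for all $h$ and $n$.}
\end{equation}
\end{point}

\begin{point}\label{cont}
Let $f(x)(v_1,\ldots,v_m)$ be jointly continuous and multilinear in the $v_i$. Given $l\in\N_0$ and a compact set of points $x$, continuity at $v_1=\cdots=v_m=0$ provides $n$ and $C$ such that
\[\|f(x)(v_1,\ldots,v_m)\|_l\leq C\|v_1\|_n\cdots\|v_m\|_n\]
for all $v_i$ and all $x$ in a neighbourhood of that set.
\end{point}

\begin{point}\label{seq}
For $\alpha>0$, let $s_\alpha$ be the space $s$ with the grading $\|x\|_n=\sum_{j\in\N}j^{\alpha n}|x_j|$. If no index is given, then $\alpha=1$. Let $t\geq1$, and let $S$ be the projection onto the coordinates with $j^\alpha\leq t$. Then $S$ does not increase any norm, and for $l\leq n$ we have
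\begin{equation}\label{smoothing}
\|Sx\|_n\leq t^{n-l}\|x\|_l,\qquad \|x-Sx\|_l\leq t^{l-n}\|x\|_n,\qquad \|x\|_n^2\leq\|x\|_0\|x\|_{2n}.
\end{equation}
We say that $E$ is of \emph{polynomial type} if there are tame linear maps $i\colon E\to s_\alpha$ and $\pi\colon s_\alpha\to E$ with $\pi i=\mathrm{id}_E$, for some $\alpha$. This class is closed under finite products. Indeed, $s_\alpha\times s_\alpha\cong s_\alpha$, and for $\beta\geq\alpha$ the coordinates with indices $\lceil j^{\beta/\alpha}\rceil$ form a copy of $s_\beta$ in $s_\alpha$.
\end{point}

\begin{point}
Let $M$ and $\cV$ be as in Theorem \ref{main}. We grade the space $\Gamma(\cV)$ of smooth sections by $C^n$-norms. Cut-off functions and Seeley's extension operator \cite{Seeley} make it a tame direct summand of a space of vector-valued functions on a $d$-torus. Fourier series identify that space tamely with $s_{1/d}$. Hence $\Gamma(\cV)$ is of polynomial type.

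A \emph{nonlinear differential operator of order $m$} has the form $\cD(u)=f\circ j^mu$ with a smooth fibre-preserving map $f$ on an open subset of the jet bundle $J^m\cV$. It is smooth, and locally $\|\cD(u)\|_n\leq C_n(1+\|u\|_{n+m})$. For this estimate and the interpolation inequalities for $C^n$-norms, see \cite[II.2.2]{Ham}.
\end{point}

\subsubsection*{Moderate and negligible sequences}

\begin{point}
Let $t_k\geq2$ satisfy $t_{k+1}=t_k^\kappa$ for some $\kappa>1$. Consider maps $f_k$ from a set $Y$ to a graded Fr\'echet space. We call $(f_k)$ \emph{moderate} if for each $n$ there is $c$ with $\sup_Y\|f_k\|_n=O(t_k^c)$. We call it \emph{negligible} if $\sup_Y\|f_k\|_n=O(t_k^{-\nu})$ for all $n$ and $\nu$. Both properties are unaffected by a shift of the index, and the tails of a series with negligible terms are negligible. The terminology and part (a) of the next lemma are familiar from Colombeau's theory (cf.\ \cite[1.2]{GKOS}).
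\end{point}

\begin{lemma}\label{mod}
Let $I$ be a non-degenerate compact interval.
\begin{itemize}
\item[(a)] Let $f_k$ be smooth curves on $I$. If $(f_k)$ is negligible and $(f_k^{(m)})$ is moderate for all $m\in\N$, then $(f_k^{(m)})$ is negligible for all $m\in\N$.
\item[(b)] Let $g$ be a smooth map on an open set $\Omega$, and let $\xi_k\colon I\to\Omega$ be smooth curves which converge uniformly to a curve in $\Omega$. Then $\|Dg(\xi_k)v\|_0\leq C\|v\|_n$ with $C$ and $n$ independent of $k$. If $(\xi_k^{(i)})$ is moderate for $1\leq i<m$, then so is
\[(g\circ\xi_k)^{(m)}-Dg(\xi_k)\xi_k^{(m)}.\]
\item[(c)] If numbers $A_k\geq0$ satisfy $A_{k+1}\leq Ct_k^c(1+A_k)$ with $c\geq0$, then $A_k=O(t_k^{c'})$ for some $c'$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $0<h\leq|I|/2$, Taylor's formula gives
\[\sup_I\|f_k'\|_n\leq\frac2h\sup_I\|f_k\|_n+h\sup_I\|f_k''\|_n.\]
With $h=t_k^{-\nu}$ and $\nu$ arbitrarily large, we see that $(f_k')$ is negligible. Now use induction.

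(b) The images of the $\xi_k$ and of their limit form a compact subset of $\Omega$. Both assertions follow from \ref{cont} and the chain rule.

(c) We have $1+A_{k+1}\leq(1+C)t_k^c(1+A_k)$. Moreover, $\prod_{j<k}t_j\leq t_k^{1/(\kappa-1)}$ and $(1+C)^k=O(t_k)$.
\end{proof}

\section{Retractions onto level sets}

For smooth tame maps, retractions as in the next proposition come from Hamilton's theory of near-projections \cite[III.3.3]{Ham}. We include a proof under our hypotheses, using Moser's iteration \cite{Moser}.

\begin{proposition}\label{retr}
Let $U\subseteq s_\alpha$ be an open $0$-neighbourhood and $P\colon U\to F$ be of Nash--Moser type, with $P(0)=0$. Then there are an open $0$-neighbourhood $\Omega\subseteq F\times U$, a smooth map $r\colon\Omega\to U$ and $b\in\N$ such that, for all $\xi=(w,x)\in\Omega$:
\begin{itemize}
\item[(a)] $P(r(w,x))=w$, and $r(w,x)=x$ if $P(x)=w$;
\item[(b)] $\|r(\xi)\|_n\leq C_n(1+\|\xi\|_{2n+b})$ for all $n\in\N_0$.
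\end{itemize}
\end{proposition}

\begin{proof}
The map $Z(w,x)\coloneqq V(x)(P(x)-w)$ is smooth and tame. Using also \ref{cont}, we find $b\geq1$ and $\eps\in\,]0,1]$ such that $\Omega_1\coloneqq\{\xi\colon\|\xi\|_b<\eps\}$ lies in $F\times U$ and
\begin{gather}
\|Z(\xi)\|_n\leq C_n(1+\|\xi\|_{n+b}),\label{Z}\\
\|V(x')DP(x)v\|_0\leq C\|v\|_b,\qquad\|V(x')D^2P(x)(v,v)\|_0\leq C\|v\|_b^2\label{low}
\end{gather}
whenever $\xi\in\Omega_1$ and $\|x\|_b,\|x'\|_b<\eps$.

Let $t_{k+1}=t_k^{3/2}$, where $t_0\geq2$ will be chosen below. Let $S_k$ be the projection from \ref{seq} for $t=t_k$. Starting with $x_0=x$, we set
\[\xi_k\coloneqq(w,x_k),\qquad \zeta_k\coloneqq Z(\xi_k),\qquad v_k\coloneqq S_k\zeta_k,\qquad x_{k+1}\coloneqq x_k-v_k.\]
The following estimates hold as long as the iterates lie in $\Omega_1$, with constants independent of $t_0$. For $n\geq b$, we have $\|v_k\|_n\leq t_k^b\|\zeta_k\|_{n-b}$, so that
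\[1+\|\xi_{k+1}\|_n\leq C_nt_k^b(1+\|\xi_k\|_n)\]
by \eqref{Z}. We iterate this inequality. Since $\prod_{j<k}t_j\leq t_k^2$ and $C_n^k/t_k$ is bounded, we get
\begin{equation}\label{high}
\|\zeta_k\|_n\leq C_nt_k^{2b+1}(1+\|\xi\|_{n+b})\quad\text{for all }n\in\N_0.
\end{equation}
As $P(x_k)-w=DP(x_k)\zeta_k$, Taylor's formula yields
\[P(x_{k+1})-w=DP(x_k)(\zeta_k-S_k\zeta_k)+\int_0^1(1-\tau)D^2P(x_k-\tau v_k)(v_k,v_k)\,d\tau.\]
We apply $V(x_{k+1})$ and use \eqref{smoothing}, \eqref{low} and \eqref{high}. For $n\geq b$, the result is
\begin{equation}\label{quad}
\|\zeta_{k+1}\|_0\leq C_nt_k^{3b+1-n}(1+\|\xi\|_{n+b})+Ct_k^{2b}\|\zeta_k\|_0^2.
\end{equation}

Put $\mu\coloneqq8b$ and $n_0\coloneqq2\mu+3b+1$. If $\|\xi\|_{n_0+b}\leq1$ and $\|\zeta_k\|_0\leq t_k^{-\mu}$, the right-hand side of \eqref{quad} for $n=n_0$ is at most $Ct_k^{-7\mu/4}$. We fix $t_0$ so large that this is at most $t_{k+1}^{-\mu}$ for all $k$ and that $\sum_kt_k^{b-\mu}<\eps/2$. Let
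\[\Omega\coloneqq\{\xi\colon\|\xi\|_{n_0+b}<\eps/2,\ \|Z(\xi)\|_0<t_0^{-\mu}\}.\]
For $\xi\in\Omega$, induction shows that $\xi_k\in\Omega_1$, $\|\zeta_k\|_0\leq t_k^{-\mu}$ and $\|v_k\|_b\leq t_k^{b-\mu}$ for all $k$.

Consider a subset of $\Omega$ on which all seminorms are bounded. If $\|\zeta_k\|_0=O(t_k^{-\nu})$ on this set for some $\nu\geq\mu$, then \eqref{quad} gives $\|\zeta_{k+1}\|_0=O(t_{k+1}^{-7\nu/6})$. Hence the estimate holds for every $\nu$. By \eqref{smoothing} and \eqref{high}, the sequences $(\zeta_k)$ and $(v_k)$ are negligible on the set. Thus $r(\xi)\coloneqq\lim x_k$ exists, and $(w,r(\xi))\in\Omega_1$. We have $P(x_k)-w=DP(x_k)\zeta_k\to0$, and the sequence is constant if $P(x)=w$. This proves (a). Assertion (b) follows by summing the inequalities
\[\|v_k\|_n\leq\|\zeta_k\|_0^{1/2}\|\zeta_k\|_{2n}^{1/2}\leq C_nt_k^{(2b+1-\mu)/2}(1+\|\xi\|_{2n+b}).\]

To see that $r$ is smooth, let $\xi$ be a smooth curve in $\Omega$, restricted to a compact interval $I$. We show by induction on $m\geq1$ that $(\xi_k^{(m)})$ is moderate. With $A_k\coloneqq\sum_{j<k}\sup_I\|v_j^{(m)}\|_0$, we have $\|\xi_k^{(m)}\|_n\leq C_n+t_k^nA_k$. Lemma \ref{mod} (b), applied to $Z$, gives $A_{k+1}\leq Ct_k^c(1+A_k)$, and Lemma \ref{mod} (c) completes the induction step. By Lemma \ref{mod} (a), all $(v_k^{(m)})$ are negligible. Hence $r\circ\xi=x-\sum_kv_k$ is smooth, and \ref{smooth} (a) applies.
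\end{proof}

\section{Proof of Theorem \ref{abstract}}

The image of a smooth retraction of a Banach manifold is a submanifold \cite{Cartan}. Propositions \ref{sharp} (a) and \ref{retr} show that this fails for Fr\'echet spaces. However, the total space of a family of retracts parametrized by $s$ is a manifold under a mild growth condition. The additional parameter $w$ below is merely carried along.

\begin{proposition}\label{core}
Let $F$ be a graded Fr\'echet space, $\Omega\subseteq F\times s\times s$ be an open $0$-neighbourhood and $r\colon\Omega\to s$ be smooth with $r(0)=0$. Assume that there are $a,b\in\N$ such that, for all $\xi=(w,p,x)\in\Omega$:
\begin{itemize}
\item[(i)] $r(w,p,r(\xi))=r(\xi)$ if $(w,p,r(\xi))\in\Omega$;
\item[(ii)] $\|r(\xi)\|_n\leq C_n(1+\|\xi\|_{an+b})$ for all $n\in\N_0$.
\end{itemize}
Let $X\coloneqq\{(w,p,x)\in\Omega\colon r(w,p,x)=x\}$. Then there is a homeomorphism $\Psi$ from an open $0$-neighbourhood in $F\times s$ onto an open $0$-neighbourhood in $X$ which preserves the $F$-component, such that $\Psi$ is smooth and $\Psi^{-1}$ extends to a smooth map on an open subset of $\Omega$.
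\end{proposition}

The proof goes as follows. We cut $p$ into finite blocks $q_k$ and add to each block a truncation of $x$. The resulting sequence $z_k$ converges to $x$ and so determines $(p,x)$. From $z_1,\ldots,z_k$ we compute a prediction of $z_{k+1}$. The errors of these predictions are the coordinates of the chart.

\begin{proof}
\emph{Step 1: The blocks.} By \ref{cont}, after increasing $b$ and shrinking $\Omega$ we may assume that $\Omega$ is given by $\|w\|_b,\|p\|_b,\|x\|_b<\eps$ with $\eps\in\,]0,1]$, and that
\begin{equation}\label{Lip}
\|Dr(\xi)v\|_0\leq L\|v\|_b,\qquad\|r(\xi)-r(\xi')\|_0\leq L\|\xi-\xi'\|_b\qquad\text{for }\xi,\xi'\in\Omega.
\end{equation}
Thus $\|r\|_0\leq R\coloneqq3L\eps$ on $\Omega$. We choose $\eta\in\,]0,1]$ with $\eta(R+2)<\eps$ and $L\eta\leq\frac12$.

Let $\kappa\coloneqq a+1$, $N_1\coloneqq2$ and $N_{k+1}\coloneqq N_k^\kappa$. In this proof, ``moderate'' and ``negligible'' refer to $t_k=N_k$. Let $S_k$ be the projection of $s$ onto the span $E_k$ of the first $N_k$ unit vectors. We use the Fr\'echet space
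\[\Sigma\coloneqq\Big\{q\in\prod_{k\in\N}E_k\colon\ \|q\|_n\coloneqq\sum_kN_k^n\|q_k\|_0<\infty\text{ for all }n\Big\}.\]
Let $Jq$ be the sequence obtained by writing the vectors $\eta2^{-k}(2N_k)^{-b}q_k\in\R^{N_k}$ one after another. An index $i$ in the $k$th block satisfies $i\leq2N_k$, and $N_k\leq i^\kappa$ if $k\geq2$. Since also $2^k\leq N_k$, the map $J\colon\Sigma\to s$ is an isomorphism of Fr\'echet spaces. It satisfies
\begin{equation}\label{J}
\|Jq\|_b\leq\eta\sup_k\|q_k\|_0.
\end{equation}
It suffices to construct $\Psi$ on a $0$-neighbourhood in $F\times\Sigma$.

\emph{Step 2: The predictions.} Let $\|w\|_b<\eps$, and let $z_j\in E_j$ with $\|z_j\|_b<\eps$ be given for $1\leq j\leq k$. For $x\in s$ with $\|x\|_0\leq R+1$, we define
\[T_k(x)\coloneqq r\big(w,\ J(z_1-S_1x,\ldots,z_k-S_kx,0,0,\ldots),\ z_k\big).\]
By \eqref{J} and the choice of $\eta$, the argument of $r$ lies in $\Omega$. By \eqref{Lip}, the map $T_k$ is a $\frac12$-contraction for $\|\cdot\|_0$, with values in the ball of radius $R$. Moreover, $T_k(x)$ depends only on $S_kx$. Banach's fixed point theorem for $S_kT_k$ on a ball in $E_k$ shows that $T_k$ has a unique fixed point $x_k\in s$. For all $x$ as above,
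\begin{equation}\label{stab}
\|x_k-x\|_0\leq2\|T_k(x)-x\|_0.
\end{equation}
We write
\[q^k\coloneqq(z_1-S_1x_k,\ldots,z_k-S_kx_k,0,\ldots),\qquad\xi_k\coloneqq(w,Jq^k,z_k),\qquad\text{so that }x_k=r(\xi_k).\]
The vector $S_kx_k$, and hence $x_k$, depends continuously on $(w,z_1,\ldots,z_k)$. Along smooth curves it is smooth, by the implicit function theorem in $E_k$.

Only the first $2N_k$ coordinates of $Jq^k$ and $z_k$ can be non-zero. Hence (ii) gives
\begin{equation}\label{growth}
\|x_k\|_n\leq C_nN_k^{an+b}(1+\|w\|_{an+b}).
\end{equation}
As $N_{k+1}=N_k^{a+1}$, it follows from \eqref{smoothing} that
\begin{equation}\label{tail}
\|x_k-S_{k+1}x_k\|_b\leq C_nN_k^{(\kappa+1)b-n}(1+\|w\|_{an+b})\quad\text{for }n\geq b.
\end{equation}
The constants depend neither on $k$ nor on the $z_j$. We put $x_0\coloneqq0$ and relate sequences $(z_k)$ and $(y_k)$ by the triangular system
\begin{equation}\label{tri}
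z_{k+1}=S_{k+1}x_k+y_{k+1}\qquad(k\in\N_0).
\end{equation}

\emph{Step 3: From points of $X$ to coordinates.} Let $X_0$ be the set of all $(w,Jq,x)\in X$ with $\|q\|_b<\eps/2$ and $\|x\|_b<\eps/2$. For such a point, we put
\begin{equation}\label{z}
z_k\coloneqq q_k+S_kx.
\end{equation}
Then $\|z_k\|_b<\eps$, so all $x_k$ are defined, and \eqref{tri} defines $(y_k)$. We compare
\[T_k(x)=r\big(w,J(q_1,\ldots,q_k,0,\ldots),q_k+S_kx\big)\quad\text{and}\quad x=r(w,Jq,x).\]
The difference of the arguments is negligible on bounded subsets of $X_0$. By \eqref{Lip} and \eqref{stab}, we have $\|x_k-x\|_0=O(N_k^{-\nu})$ there for every $\nu$. Therefore
\[y_{k+1}=q_{k+1}+S_{k+1}(x-x_k)\]
is negligible. In particular $y\in\Sigma$, and we set $\Phi(w,Jq,x)\coloneqq(w,y)$. Furthermore,
\begin{equation}\label{qk}
\|q^k-q\|_n\leq kN_k^n\|x-x_k\|_0+\sum_{j>k}N_j^n\|q_j\|_0,
\end{equation}
so $\xi_k\to(w,Jq,x)$ uniformly on bounded sets.

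\emph{Step 4: From coordinates to points of $X$.} Let $(w,y)\in F\times\Sigma$ with $\|w\|_b<\eps$ and $\|y\|_b<\eps/2$. We now use \eqref{tri} to define $z_1,x_1,z_2,x_2,\ldots$ recursively. If $\|x_j\|_b<\eps/2$ for all $j\leq k$, then $\|z_{k+1}\|_b<\eps$ and $x_{k+1}$ is defined. For $k\geq1$, we then have
\[x_k=r(w,Jq^k,x_k)\]
by (i), whereas
\[T_{k+1}(x_k)=r\big(w,\ J(q^k_1,\ldots,q^k_k,y_{k+1},0,\ldots),\ S_{k+1}x_k+y_{k+1}\big).\]
From \eqref{Lip}, \eqref{J} and \eqref{stab}, we obtain
\[\|x_{k+1}-x_k\|_0\leq2L\big(2\|y_{k+1}\|_b+\|x_k-S_{k+1}x_k\|_b\big).\]
We insert \eqref{tail} and $\|y_{k+1}\|_b\leq N_{k+1}^{b-n}\|y\|_n$, and then interpolate with \eqref{growth} by means of \eqref{smoothing}. This shows that for all $l$ and $\nu$ there are $n$ and $C$, independent of $k$, $w$ and $y$, such that
\begin{equation}\label{incr}
\|x_{k+1}-x_k\|_l\leq CN_k^{-\nu}(1+\|w\|_n+\|y\|_n).
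\end{equation}
Let $n_0$ and $C_0$ belong to $l=b$ and $\nu=1$, and choose $k_0\geq1$ with $2C_0\sum_{k\geq k_0}N_k^{-1}<\eps/4$. For $(w,y)=0$, all $x_k$ vanish. By continuity, there is an open $0$-neighbourhood $O$ on which the above restrictions on $w$ and $y$ hold, $\|w\|_{n_0}+\|y\|_{n_0}<1$, and $\|x_j\|_b<\eps/4$ for $j\leq k_0$. Induction with \eqref{incr} shows that, on $O$, all $x_k$ are defined and satisfy $\|x_k\|_b<\eps/2$.

Consider a bounded subset of $O$. By \eqref{growth} and \eqref{incr}, the limit $x\coloneqq\lim x_k$ exists and stays bounded in $s$, and $(x-x_k)$ is negligible. Hence also
\[z_{k+1}-x=y_{k+1}+S_{k+1}(x_k-x)-(x-S_{k+1}x)\]
and $q_k\coloneqq z_k-S_kx=S_k(z_k-x)$ are negligible. Thus $q\in\Sigma$, and \eqref{qk} shows that $\xi_k\to(w,Jq,x)$ uniformly. The limit lies in $\Omega$, because $\|x\|_b\leq\eps/2$ and $\|Jq\|_b\leq\eta(R+2)$. Passing to the limit in $x_k=r(\xi_k)$, we find that
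\[\Psi(w,y)\coloneqq(w,Jq,x)\in X.\]

In both steps, the sequence $(z_k)$ is related to $y$ by \eqref{tri} and to $(q,x)$ by \eqref{z}. For fixed $w$, each of $y$, $(z_k)$ and $(q,x)$ determines the other two, since $x=\lim z_k$. Consequently,
\begin{equation}\label{inv}
\Psi\circ\Phi=\mathrm{id}\ \text{ on }\Phi^{-1}(O),\qquad\Phi\circ\Psi=\mathrm{id}\ \text{ on }\Psi^{-1}(X_0).
\end{equation}

\emph{Step 5: Smoothness.} Take a smooth curve with values in $X_0$, or one with values in $O$, and restrict it to a compact interval $I$. In either case $z_k$, $x_k$, $y_k$ and $\xi_k$ are smooth curves, and the $\xi_k$ converge uniformly to a curve in $\Omega$. We show by induction on $m\geq1$ that $(\xi_k^{(m)})$ is moderate and that $\sup_I\|x_k^{(m)}\|_0$ grows at most like a power of $N_k$. Put
\[A_k\coloneqq\max_{j\leq k}\sup_I\|z_j^{(m)}\|_0.\]
By \eqref{J} and the definition of $\xi_k$,
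\[\|\xi_k^{(m)}\|_b\leq C+\eta\big(A_k+\|x_k^{(m)}\|_0\big)+N_k^bA_k.\]
Lemma \ref{mod} (b), the induction hypothesis and \eqref{Lip} give
\[\|x_k^{(m)}\|_0\leq L\|\xi_k^{(m)}\|_b+CN_k^c\]
for some $c\geq b$. As $L\eta\leq\frac12$, we conclude that
\[\sup_I\|x_k^{(m)}\|_0\leq CN_k^c(1+A_k).\]
For a curve in $X_0$, the numbers $A_k$ are bounded by \eqref{z}. For a curve in $O$, \eqref{tri} gives $A_{k+1}\leq CN_k^c(1+A_k)$, and Lemma \ref{mod} (c) applies. In both cases, $A_k$ and $\sup_I\|x_k^{(m)}\|_0$ grow at most like a power of $N_k$. The last two components of $\xi_k^{(m)}$ involve only the first $2N_k$ coordinates, so $(\xi_k^{(m)})$ is moderate. This completes the induction. In particular, $(z_k^{(m)})$ and $(y_k^{(m)})$ are moderate for all $m$.

For a curve in $X_0$, Lemma \ref{mod} (a) now shows that all $(y_k^{(m)})$ are negligible. Thus $y$ is a smooth curve in $\Sigma$. For a curve in $O$, we apply the same lemma to $(z_{k+1}-z_k)$. It follows that $x=z_1+\sum_k(z_{k+1}-z_k)$ is smooth and that all derivatives of $q_k=S_k(z_k-x)$ are negligible. Thus $q$ is smooth as well.

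By \ref{smooth} (a), the map $\Psi$ is smooth. Let $\Omega_0$ be the open set of all $\xi=(w,Jq,x)\in\Omega$ with $\|q\|_b<\eps/2$ and $\|r(\xi)\|_b<\eps/2$. Then $X_0=X\cap\Omega_0$. By (i) and \ref{smooth} (a), the formula $\xi\mapsto\Phi(w,Jq,r(\xi))$ defines a smooth extension of $\Phi$ to $\Omega_0$. In view of \eqref{inv}, the restriction $\Psi\colon\Psi^{-1}(X_0)\to\Phi^{-1}(O)$ has the required properties.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{abstract}]
First let $E=s_\alpha$. After translations, the given point is $0$ and $(P,Q)(0)=0$. Proposition \ref{retr}, applied to $(P,Q)$, provides a map $r$ on a $0$-neighbourhood $\Omega\subseteq F\times s_\beta\times U$. Its property (a) implies hypothesis (i) of Proposition \ref{core}. Passing from the gradings of $s_\alpha$ and $s_\beta$ to that of $s_1$ rescales the indices of the norms by constant factors, so its property (b) implies (ii) for suitable $a$ and $b$. Here
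\[X=\Omega\cap\{(P(x),Q(x),x)\colon x\in U\}.\]
Hence $x\mapsto\Psi^{-1}(P(x),Q(x),x)$ is a smooth bijection from an open $0$-neighbourhood in $U$ onto an open subset of $F\times s$. Its first component is $P$. Its inverse is the last component of $\Psi$ and is therefore smooth.

For general $E$, let $i$ and $\pi$ be as in \ref{seq}. On $\pi^{-1}(U)\subseteq s_\alpha$, we consider
\[\widetilde P(x)\coloneqq(P(\pi x),\,x-i\pi x)\in F\times\ker\pi.\]
The map $(\widetilde P,Q\circ\pi)$ is of Nash--Moser type, with right inverses $(h,e,q)\mapsto iV(\pi x)(h,q)+e$. By the first case, $\widetilde P$ is a submersion with fibre $s$. We restrict a corresponding diffeomorphism to the set $i(E)$ on which its $\ker\pi$-component vanishes. This gives the assertion for $P$.
\end{proof}

\section{Proof of Theorem \ref{main} and Proposition \ref{Q}}

We shall construct approximate solutions of the linearized equation in a sequence of small disjoint balls, together with functionals which detect them and do not depend on $u$. Let $m$ be the order of $\cD$, and let $p>p'$ be the ranks of $\cV$ and $\cW$. The inequality $p>p'$ enters only through the following lemma. Its first step is a dimension count of the type used in \cite[2.3.8]{Gromov}.

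\begin{lemma}\label{fin}
Given $N\in\N$, let $\cA$ be the vector space of all operators $\sum_{|\gamma|\leq m}A_\gamma(y)\partial^\gamma$ on $\R^d$ whose coefficients are $p'\times p$-matrices of polynomials of degree less than $N$. There exist a finite-dimensional space $\cT\subseteq C^\infty(\R^d,\R^p)$ of functions supported in the closed unit ball, a functional $\lambda\in\cT^*$ and a smooth map $\sigma\colon\cA\to\cT$ such that:
\begin{itemize}
\item[(a)] $\lambda(\sigma(A))=1$ for all $A\in\cA$;
\item[(b)] $\|\sigma(A)\|_n+\|A\sigma(A)\|_n\leq C_n$ for all $A\in\cA$ and $n\in\N_0$;
\item[(c)] each derivative of $\sigma$ grows at most polynomially on $\cA$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\chi(y)\coloneqq\exp(-1/(1-|y|^2))$ for $|y|<1$, extended by $0$. For $k\in\N$, let $\cT$ consist of the functions $\chi g$, where $g$ is an $\R^p$-valued polynomial of degree at most $k$. Let $\cT'$ consist of the functions $\chi(1-|y|^2)^{-2m}g$, where $g$ is an $\R^{p'}$-valued polynomial of degree at most $k+N+4m$. By induction, $\partial^\gamma\chi$ is the product of $\chi(1-|y|^2)^{-2|\gamma|}$ and a polynomial of degree at most $3|\gamma|$. Hence each $A\in\cA$ defines a linear map $\cT\to\cT'$. Its kernel satisfies
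\[\dim\ker A\geq p\binom{k+d}{d}-p'\binom{k+N+4m+d}{d}.\]
As $p>p'$ and $d\geq1$, we can fix $k$ such that the right-hand side exceeds $\dim\cA$.

The set
\[Y\coloneqq\{(A,\lambda)\in\cA\times\cT^*\colon\lambda\vert_{\ker A}=0\}\]
is semialgebraic, and its fibres over $\cA$ have dimension less than $\dim\cT-\dim\cA$. Thus $Y$, its projection to $\cT^*$ and the closure of this projection all have dimension less than $\dim\cT$ (see \cite[Chapter 4, \S1]{vdD}). We choose inner products on $\cT$ and $\cT'$, and a functional $\lambda$ at distance $c>0$ from the projection. For each $A$, the norm of $\lambda\vert_{\ker A}$ equals the distance of $\lambda$ from the annihilator of $\ker A$, which is at least $c$. So $\ker A$ contains some $g$ with $\lambda(g)=1$ and $|g|\leq1/c$.

Let $\sigma(A)$ be the minimizer of $|g|^2+|Ag|^2$ on $\{g\in\cT\colon\lambda(g)=1\}$. The minimum is at most $c^{-2}$. This gives (a) and (b), since $\cT$ and $\cT'$ are finite-dimensional. If $\lambda=\langle\ell,\cdot\rangle$ and $G\coloneqq1+A^*A$, then
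\[\sigma(A)=\frac{G^{-1}\ell}{\langle\ell,G^{-1}\ell\rangle}.\]
The denominator is the reciprocal of the minimum and hence at least $c^2$. As $G^{-1}$ has norm at most $1$, assertion (c) follows by differentiation.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{Q}]
Let $V$ be a family of right inverses for $P$ as in Definition \ref{def}. We choose $b$ such that \eqref{lintame} holds near $u_0$, and apply Lemma \ref{fin} with
\[N\coloneqq m+b+2.\]
We extend $\lambda$ to a continuous functional on the space of continuous $\R^p$-valued functions on the closed unit ball.

Choose a chart with image $\R^d$ in the interior of $M$, inside the open set from the hypothesis on $B$, and trivialize $\cV$ and $\cW$ over it. For $v$ supported in the unit ball of this chart, we have $DB(u)v=0$, and we may write
\[DP(u)v=\sum_{|\gamma|\leq m}a_\gamma(u)\,\partial^\gamma v.\]
The coefficients $a_\gamma(u)$, restricted to the closed unit ball, depend smoothly on $u$. From now on, $u$ ranges through a neighbourhood $U_0$ of $u_0$ on which \eqref{lintame} holds, $\|u\|_{N+m}$ is bounded and $\|a_\gamma(u)\|_n\leq C_n(1+\|u\|_{n+m})$ for all $n$.

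Let $j_0\geq8$, to be chosen later. All constants below are independent of $j_0$ until it is fixed. With $e\coloneqq(1,0,\ldots,0)$, we put
\[x_j\coloneqq e/j,\qquad\rho_j\coloneqq j^{-4},\qquad\nu_j\coloneqq\lfloor\log_2j\rfloor\qquad\text{for }j\geq j_0.\]
Let $\Lambda$ be the space of rapidly decreasing sequences $(q_j)_{j\geq j_0}$, with $\|q\|_n\coloneqq\sum_j\rho_j^{-n}|q_j|$ for $n\in\mathbb Z$. A shift of the index identifies $\Lambda$ tamely with $s_4$.

\emph{The map $Q$.} For $v\in\Gamma(\cV)$, we define
\[Q_j(v)\coloneqq\sum_{i=0}^{\nu_j}(-1)^i\binom{\nu_j}{i}\,\lambda\big(y\mapsto v(x_j+2i\rho_je+\rho_jy)\big).\]
Since $2\nu_j+1\leq j$, this number depends only on the restriction of $v$ to the closed ball of radius $j^{-3}$ around $x_j$. These balls are pairwise disjoint. Up to sign, $Q_j(v)$ is a finite difference of order $\nu_j$ and step $2\rho_j$ of a function whose $n$th derivative is bounded by $C_n\|v\|_n$. If $\nu_j\geq n$, it follows that
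\[|Q_j(v)|\leq C_n2^{\nu_j}\rho_j^n\|v\|_n\leq C_n\,j\rho_j^n\|v\|_n.\]
After enlarging $C_n$, this also holds for the finitely many remaining $j$. Therefore $Q\coloneqq(Q_j)_j$ maps $\Gamma(\cV)$ to $\Lambda$, and
\begin{equation}\label{Qest}
\|Qv\|_n\leq C_n\|v\|_{n+1}\quad\text{for }n\in\N_0.
\end{equation}

\emph{Approximate solutions.} Let $a_{\gamma,j}(u)$ be the Taylor polynomial of degree $N-1$ of $a_\gamma(u)$ at $x_j$. We set
\begin{gather*}
A_j(u)\coloneqq\rho_j^{-N}\sum_{|\gamma|\leq m}a_{\gamma,j}(u)(x_j+\rho_jy)\,\rho_j^{-|\gamma|}\,\partial_y^\gamma\ \in\cA,\\
v_j(u)(x)\coloneqq\sigma(A_j(u))\Big(\frac{x-x_j}{\rho_j}\Big),\qquad I(u)q\coloneqq\sum_jq_jv_j(u).
\end{gather*}
The section $v_j(u)$ vanishes outside the open ball of radius $\rho_j$ around $x_j$. In the sum defining $Q_j(v_j(u))$, only the term $i=0$ is non-zero, and it equals $1$. Thus
\begin{equation}\label{QI}
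QI(u)=\mathrm{id}_\Lambda,\qquad\|I(u)q\|_n\leq C_n\|q\|_n,
\end{equation}
where the estimate comes from Lemma \ref{fin} (b). Along a smooth curve in $U_0$, the operator $A_j(u)$ and each of its derivatives are locally $O(\rho_j^{-N-m})$. By Lemma \ref{fin} (c), each derivative of $v_j(u)$ along the curve is bounded in each norm by a constant times a power of $1/\rho_j$. For smooth curves $u$ and $q$, the series $I(u)q$ therefore converges locally uniformly with all derivatives. By \ref{smooth} (a), the map $(u,q)\mapsto I(u)q$ is smooth.

We have
\[DP(u)v_j(u)=\rho_j^N\big(A_j(u)\sigma(A_j(u))\big)\Big(\frac{\cdot-x_j}{\rho_j}\Big)+\sum_\gamma\big(a_\gamma(u)-a_{\gamma,j}(u)\big)\partial^\gamma v_j(u).\]
On the support of $v_j(u)$, the derivatives of order $i$ of $a_\gamma(u)-a_{\gamma,j}(u)$ are $O(\rho_j^{N-i})$ if $i\leq N$, and they are bounded by $\|a_\gamma(u)\|_i$ if $i>N$. For $N<i\leq n$, interpolation between the $C^N$-norm and the $C^n$-norm gives
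\[\|a_\gamma(u)\|_i\,\rho_j^{i-n}\leq C_n\big(\rho_j^{N-n}+\|a_\gamma(u)\|_n\big).\]
We use the Leibniz rule and Lemma \ref{fin} (b), and sum over $j$. This yields
\begin{equation}\label{err}
\|DP(u)I(u)q\|_n\leq
\begin{cases}
C_n\|q\|_{n+m-N}&\text{if }n\leq N,\\
C_n\big(\|q\|_{n+m-N}+(1+\|u\|_{n+m})\|q\|_m\big)&\text{if }n>N.
\end{cases}
\end{equation}

\emph{Exact solutions.} Consider the smooth family
\[K(u)\coloneqq QV(u)DP(u)I(u)\]
of operators on $\Lambda$. Since $N=m+b+2$, the estimates \eqref{lintame}, \eqref{Qest} and \eqref{err} imply
\begin{align*}
\|K(u)q\|_m&\leq C\|q\|_{m-1}\leq C\rho_{j_0}\|q\|_m,\\
\|K(u)q\|_n&\leq C_n\big(\|q\|_{n-1}+(1+\|u\|_{n+N})\|q\|_m\big)\qquad\text{for }n>m.
\end{align*}
We now fix $j_0$ with $C\rho_{j_0}\leq\frac12$. For each $\delta>0$, we have $\|q\|_{n-1}\leq\delta\|q\|_n+C_{n,\delta}\|q\|_m$. Hence
\[\|K(u)q\|_n\leq\tfrac12\|q\|_n+C_n(1+\|u\|_{n+N})\|q\|_m\qquad\text{for }n\geq m,\]
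and induction on $i$ gives
\[\|K(u)^iq\|_n\leq2^{-i}\|q\|_n+i2^{1-i}C_n(1+\|u\|_{n+N})\|q\|_m.\]
The Neumann series thus converges locally uniformly in each norm. It shows that $1-K(u)$ is invertible and that $(u,q)\mapsto(1-K(u))^{-1}q$ is continuous and tame. By \ref{smooth} (b), this map is smooth. In view of \eqref{QI} and \eqref{err}, the family
\[H(u)\coloneqq\big(I(u)-V(u)DP(u)I(u)\big)(1-K(u))^{-1}\]
is smooth and tame, and it satisfies $DP(u)H(u)=0$ and $QH(u)=\mathrm{id}_\Lambda$. Therefore
\[(h,q)\mapsto V(u)h+H(u)\big(q-QV(u)h\big)\]
is a smooth and tame family of right inverses for $(DP(u),Q)$ on $U_0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
The first assertion is the case where $B$ maps to the zero space. The space $\Gamma(\cV)$ is of polynomial type. By Proposition \ref{Q}, Theorem \ref{abstract} applies near each $u_0\in U$, so $P$ is a submersion with fibre $s$. In a chart $(P,\varphi)$, the level sets of $P$ are the slices $\{w\}\times s$. The derivative of the chart at $u$ maps $\ker DP(u)$ isomorphically onto $\{0\}\times s$.
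\end{proof}

\section{Proof of Proposition \ref{sharp}}

Let $\T\coloneqq\R/2\mathbb Z$. Here $\|w\|_n$ denotes the maximum of the supremum norms of the derivatives of $w$ of order at most $n$. Let $\mathcal E\colon C^\infty([0,1])\to C^\infty(\T)$ be a linear extension operator of Seeley's type, so that $\|\mathcal Ef\|_n\leq C_n\|f\|_n$.

\begin{lemma}\label{ode}
For $\phi\in C^\infty(\T)$ with $\|\phi\|_2<1$, the operator $w\mapsto w-\phi^2w'$ is bijective on $C^\infty(\T)$. Its inverses $W(\phi)$ form a smooth and tame family.
\end{lemma}

\begin{proof}
Let $a\coloneqq\phi^2+\eps$ with $\eps\in[0,1]$. Then $|a'|\leq2\sqrt a$. Suppose that $w-aw'=h$. Evaluation at a maximum of $|w|$ gives $\|w\|_0\leq\|h\|_0$. For $n\geq1$, differentiation yields
\[(1-na')w^{(n)}-aw^{(n+1)}=g_n\coloneqq h^{(n)}+\sum_{i=2}^n\binom nia^{(i)}w^{(n+1-i)}.\]
We put $\delta\coloneqq1/(4n^2)$ and $\psi\coloneqq(a+\delta)^nw^{(n)}$. Then
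\[\Big(1-\frac{n\delta a'}{a+\delta}\Big)\psi-a\psi'=(a+\delta)^ng_n,\qquad\text{where }\ \Big|\frac{n\delta a'}{a+\delta}\Big|\leq n\sqrt\delta=\frac12.\]
Evaluation at a maximum of $|\psi|$ shows that $\|w^{(n)}\|_0\leq C_n\|g_n\|_0$. In particular, $\|w\|_1\leq C\|h\|_1$. For $2\leq i\leq n$, the interpolation inequalities give
\[\|a\|_i\|w\|_{n+1-i}\leq C_n\big(\|a\|_2\|w\|_{n-1}+\|a\|_n\|w\|_1\big).\]
As $\|a\|_2$ is bounded, induction on $n$ leads to
\begin{equation}\label{apriori}
\|w\|_n\leq C_n\big(\|h\|_n+\|a\|_n\|h\|_1\big),
\end{equation}
uniformly in $\phi$ and $\eps$.

If $\eps>0$, the equation $w-aw'=h$ is a regular linear differential equation whose homogeneous part has no non-zero periodic solution. It is therefore solvable on $\T$. By \eqref{apriori} and the Arzel\`a--Ascoli theorem, it is solvable for $\eps=0$ as well. Uniqueness and the tame estimate follow from \eqref{apriori}. If $\tilde w-\tilde a\tilde w'=\tilde h$, then $w-\tilde w$ solves the equation for $a$ with right-hand side $h-\tilde h+(a-\tilde a)\tilde w'$. Hence \eqref{apriori} also gives continuity, and \ref{smooth} (b) gives smoothness.
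\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{sharp}]
(a) Let $U\coloneqq\{(f,v)\colon\|\mathcal Ef\|_2<1\}$. We have
\[D\cD(f,v)(g,w)=(g',\ w-f^2w'-2fgv').\]
By Lemma \ref{ode}, a smooth and tame family of right inverses is given by $(h_1,h_2)\mapsto(g,w)$ with
\[g(x)\coloneqq\int_0^xh_1(\tau)\,d\tau,\qquad w\coloneqq\big(W(\mathcal Ef)\,\mathcal E(h_2+2fgv')\big)\big\vert_{[0,1]}.\]
With $t_*\coloneqq1/\|\mathcal E1\|_2$, the zero set of $\cD$ in $U$ is
\[\{(0,0)\}\cup\big\{(t,\,ce^{x/t^2})\colon0<|t|<t_*,\ c\in\R\big\}.\]
This set is connected, and its open subsets $t>0$ and $t<0$ are surfaces. If it were a submanifold, it would be a connected surface which is disconnected by the removal of the point $(0,0)$. This is impossible.

(b) On $E\coloneqq\R\times C^\infty([0,1]\times\T)\times s_2$, let
\[P(t,v,q)\coloneqq v-t\,\partial_xv,\qquad Q(t,v,q)\coloneqq q.\]
With $\mathcal E$ acting in the variable $x$, the function
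\[v(x,y)\coloneqq\int_0^\infty e^{-\tau}(\mathcal Eh)(x+t\tau,y)\,d\tau\]
solves $v-t\partial_xv=h$, and it is smooth tame in $(t,h)$. Thus $(h,q)\mapsto(0,v,q)$ is a smooth tame family of right inverses for the derivatives of $(P,Q)$.

Let $K_t\coloneqq\ker DP(t,0,0)$. Up to tame isomorphism, $K_0=\R\times s_2\cong s_2$, while $K_t\cong\R\times C^\infty(\T)\times s_2$ for $t\neq0$. Suppose that $(P,\varphi)$ is a smooth tame diffeomorphism near $0$ with smooth tame inverse, for any grading on the target of $\varphi$. Its derivatives show that $K_t$ and $K_0$ are tamely isomorphic for small $t$. As $C^\infty(\T)\cong s_1$, we obtain linear maps $i\colon s_1\to s_2$ and $\pi\colon s_2\to s_1$ with $\pi i=\mathrm{id}$, which satisfy tame estimates with some loss $b$.

Let $S$ be the projection of $s_2$ onto the first $l$ coordinates. For $x$ in the span of the first $2l$ unit vectors of $s_1$ and $n\coloneqq3b+1$, we have
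\[\|x-\pi Six\|_0\leq C\|ix-Six\|_b\leq Cl^{2(b-n)}\|x\|_{n+b}\leq Cl^{2(b-n)}(2l)^{n+b}\|x\|_0\leq\frac Cl\|x\|_0.\]
For large $l$, the map $\pi Si$ is therefore injective on a space of dimension $2l$. But its rank is at most $l$, a contradiction.
\end{proof}

\end{document}
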